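\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,refname={Claim,Claims},Refname={Claim,Claims}]{claim}
\declaretheorem[sibling=theorem,style=definition]{example}

\newcommand{\class}[1]{\textup{\textsf{#1}}}
\newcommand{\tpl}[1]{\textup{\textsf{#1}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\nxt}{\operatorname{nxt}}
\newcommand{\prv}{\operatorname{prv}}
\newcommand{\Put}{\mathit{put}}
\newcommand{\Get}{\mathit{get}}
\newcommand{\Ini}{\mathit{ini}}
\newcommand{\Fin}{\mathit{fin}}
\newcommand{\Start}{\mathit{start}}
\newcommand{\Stop}{\mathit{stop}}
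\newcommand{\txt}{\operatorname{text}}
\newcommand{\problem}[3]{\medskip\noindent\underline{#1}\\
\textbf{INPUT:} #2\\ \textbf{QUESTION:} #3\medskip}

\title{The Complexity of Consistency and Realizability in Declare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Declare describes a process by constraints drawn from a fixed list of temporal templates.
Its consistency problem asks whether some finite trace satisfies all the constraints, and is known to be \class{NP}-hard and in \class{PSPACE}.
We show that it is \class{PSPACE}-complete, and we identify the templates responsible.
Hardness holds for any repertoire that contains existence, not chain succession, and one of the three alternate templates.
Without not chain succession, or without the alternate templates, the problem is in \class{NP}.
In the first of these cases all models can be exponentially long, and we prove that one of them is generated by a straight-line program of polynomial size.
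It follows that consistency is \class{NP}-complete when some activity is mentioned by no constraint.
Finally, we prove that assume--guarantee realizability for Declare is \class{EXPTIME}-complete, which matches the known algorithm.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Declare~\cite{PesicA06,CiccioM22} is one of the best established declarative languages for business processes.
A specification names a finite set of activities and lists constraints on how they may be performed.
Each constraint instantiates one of about twenty standard templates with one or two activities.
A model of the specification is a finite sequence of activities that satisfies every constraint.
\Cref{fig:example} shows a small specification.

\begin{figure}[ht]
\centering
\begin{tabular}{l|l}
Constraint & Meaning \\ \hline
$\tpl{Existence}(\mathit{ship})$ & something is shipped \\
$\tpl{ChainResponse}(\mathit{order},\mathit{pay})$ & an order is paid in the very next step \\
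$\tpl{AltPrecedence}(\mathit{pay},\mathit{ship})$ & each shipment needs a fresh payment \\
$\tpl{NotChainSuccession}(\mathit{pay},\mathit{ship})$ & shipping never comes directly after paying
\end{tabular}
\caption{Over the activities $\mathit{order}$, $\mathit{pay}$, $\mathit{ship}$, these constraints have no model: the first shipment needs a predecessor, and none of the three activities can serve.
With a fourth activity $\mathit{pack}$, the trace $\mathit{order}\;\mathit{pay}\;\mathit{pack}\;\mathit{ship}$ is a model.}
\label{fig:example}
\end{figure}

The basic decision problem for Declare is \emph{consistency}: does a given specification have a model?
It matters in practice because specifications discovered from event logs can be contradictory or redundant, and such defects are usually found by intersecting the automata of all the constraints~\cite{CiccioMMM17}.
Every template is a formula of linear temporal logic on finite traces ($\mathrm{LTL}_f$), so consistency is in \class{PSPACE}~\cite{GiacomoV13}.
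Satisfiability of $\mathrm{LTL}_f$ is \class{PSPACE}-hard, even with exactly one activity per step~\cite{FiondaG18}.
That lower bound does not transfer, since Declare has neither nesting nor disjunctions of activities.
Fionda and Guzzo~\cite{FiondaG20} proved that consistency is \class{NP}-hard.
They also gave specifications whose models are all exponentially long, and fragments in which a polynomially long model is guaranteed.
To our knowledge, the gap between \class{NP} and \class{PSPACE} has remained open.

A second problem arises when some activities belong to an environment.
\emph{Realizability} asks whether a controller can fulfil one specification, the guarantee, whenever the environment respects another, the assumption.
For $\mathrm{LTL}_f$ this problem is \class{2EXPTIME}-complete~\cite{GiacomoV15}.
Geatti, Montali, and Rivkin~\cite{GeattiMR24} introduced it for Declare and solved it in exponential time.
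We are not aware of a matching lower bound.

In this paper we close both gaps.
Two kinds of template decide the complexity of consistency.
The \emph{alternate} templates, such as \tpl{AltPrecedence} in \cref{fig:example}, each store one bit that can change again and again.
The template \tpl{NotChainSuccession} restricts which activity may come next.

\paragraph{Our results.}
Consistency is \class{PSPACE}-complete when both kinds of template are available, and \class{NP}-complete when either kind is removed from the standard repertoire; see \cref{fig:results}.
Realizability is \class{EXPTIME}-complete.

\begin{figure}[ht]
\centering
\begin{tabular}{c|c|c}
 & Without \tpl{NotChainSuccession} & With \tpl{NotChainSuccession} \\ \hline
Without alternate & \class{NP}-complete & \class{NP}-complete \\
templates & (\cref{sec:no-alternate}) & (\cref{sec:no-alternate}) \\ \hline
With alternate & \class{NP}-complete & \class{PSPACE}-complete \\
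templates & (\cref{sec:no-notchain}) & (\cref{sec:consistency})
\end{tabular}
\caption{The complexity of consistency. All other standard templates are allowed in each cell.}
\label{fig:results}
\end{figure}

Without alternate templates, removing loops from a model shortens it to polynomial length.
This is the easy case, and it is in the spirit of the short-model results of~\cite{FiondaG20}.

\begin{restatable}{theorem}{noalternate}\label{thm:no-alternate}
Consistency of Declare specifications without alternate templates is in \class{NP}.
\end{restatable}

Without \tpl{NotChainSuccession} there need not be a short model.
We show that activities which depend on each other cyclically repeat in lockstep, with polynomially many exceptions.
This lets us rebuild any model from polynomially many reusable pieces.

\begin{restatable}{theorem}{nonotchain}\label{thm:no-notchain}
Every consistent Declare specification without \tpl{NotChainSuccession} has a model generated by a straight-line program of polynomial size.
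Consistency of such specifications is in \class{NP}.
\end{restatable}

As \cref{fig:example} suggests, an unconstrained activity disarms \tpl{NotChainSuccession}.
We deduce that consistency is \class{NP}-complete, with all templates allowed, if such an activity is present (\cref{cor:open}).

For the lower bounds, the obstacle is that the bit of an alternate constraint is set by one activity and tested by one activity.
We turn these two activities into subroutines that can be called from many places, and we use further alternate constraints as return addresses.

\begin{restatable}{theorem}{consistencyhard}\label{thm:consistency}
Let $\mathsf{T}$ be any of \tpl{AltPrecedence}, \tpl{AltResponse}, and \tpl{AltSuccession}.
Consistency is \class{PSPACE}-hard for Declare specifications that use only \tpl{Existence}, \tpl{NotChainSuccession}, and $\mathsf{T}$.
\end{restatable}

These three theorems give a dichotomy for all repertoires that contain \tpl{Existence} (\cref{cor:dichotomy}).
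Detecting dead activities, redundant constraints, and equivalent specifications is \class{PSPACE}-complete as well (\cref{cor:related}).
A game version of the same construction gives our last result.

\begin{restatable}{theorem}{realizabilityhard}\label{thm:realizability}
Realizability for Declare is \class{EXPTIME}-hard, and hence \class{EXPTIME}-complete.
\end{restatable}

\paragraph{Related work.}
In \emph{branched} Declare, a parameter may be a disjunction of activities.
Barbaro, Varricchione, Montali, and Di Ciccio~\cite{BarbaroVMC25} use branched alternate precedence to express the places of a workflow net.
Our lower bounds use no branching.

An alternate precedence constraint behaves like the \emph{self-closing door} of Ani et al.~\cite{AniBDDHL21}, who proved that a single agent moving through a network of such doors faces a \class{PSPACE}-complete problem.
\Cref{thm:consistency} rests on the same principle.
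We give a direct reduction, which covers all three alternate templates and extends to games.

Consistency is a special case of intersection non-emptiness for finite automata, which is \class{PSPACE}-complete in general~\cite{Kozen77}.
Straight-line programs have been used before as certificates for restricted intersection problems, for instance by Fleischer and Kufleitner~\cite{FleischerK18}.
The scheduling step in our upper bound (\cref{clm:schedule}) adapts the classical theory of marked graphs~\cite{CommonerHEP71}.

We do not determine which of the repertoires in \class{NP} are solvable in polynomial time, nor the complexity of realizability when the assumption is empty.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $\Sigma$ is a finite alphabet of \emph{activities}, also called letters, and $n=|\Sigma|$.
A \emph{trace} is a non-empty finite word over $\Sigma$.
We write $|u|_a$ for the number of occurrences of $a$ in $u$.
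A \emph{factor} is a contiguous subword.
The \emph{projection} of a word to a set of letters erases all other letters.

\paragraph{Specifications.}
\Cref{fig:templates} lists the standard templates.
A \emph{constraint} is a template applied to activities, which are distinct if there are two of them.
A \emph{specification} $\D$ consists of an alphabet $\Sigma$ and a finite set of constraints over it.
A \emph{model} of $\D$ is a trace over $\Sigma$ that satisfies every constraint of $\D$.
Counts $m\geq 1$ are written in unary, and $h\geq 1$ denotes an upper bound on the counts in $\D$.
We abbreviate $\tpl{Existence}(1,a)$ to $\tpl{Existence}(a)$.

\begin{figure}[ht]
\centering
\begin{tabular}{l|l}
Template & Condition on the trace $w$ \\ \hline
$\tpl{Existence}(m,a)$, $\tpl{Absence}(m,a)$, $\tpl{Exactly}(m,a)$ & $|w|_a\geq m$, \ $|w|_a<m$, \ $|w|_a=m$ \\
$\tpl{Init}(a)$, $\tpl{End}(a)$ & $a$ is the first letter, the last letter \\
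$\tpl{Choice}(a,b)$, $\tpl{ExclusiveChoice}(a,b)$ & at least one, exactly one of $a,b$ occurs \\
$\tpl{CoExistence}(a,b)$, $\tpl{NotCoExistence}(a,b)$ & both or neither occur, not both occur \\
$\tpl{RespondedExistence}(a,b)$ & if $a$ occurs then $b$ occurs \\
$\tpl{Response}(a,b)$ & every $a$ has a later $b$ \\
$\tpl{Precedence}(a,b)$ & every $b$ has an earlier $a$ \\
$\tpl{Succession}(a,b)$ & both of the previous two \\
$\tpl{NotSuccession}(a,b)$ & no $a$ has a later $b$ \\ \hline
$\tpl{AltResponse}(a,b)$ & every $a$ has a later $b$, with no $a$ between \\
$\tpl{AltPrecedence}(a,b)$ & every $b$ has an earlier $a$, with no $b$ between \\
$\tpl{AltSuccession}(a,b)$ & both of the previous two \\ \hline
$\tpl{ChainResponse}(a,b)$ & every $a$ is directly followed by $b$ \\
$\tpl{ChainPrecedence}(a,b)$ & every $b$ is directly preceded by $a$ \\
$\tpl{ChainSuccession}(a,b)$ & both of the previous two \\ \hline
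$\tpl{NotChainSuccession}(a,b)$ & $ab$ is not a factor
\end{tabular}
\caption{The standard templates. We call the first three groups the \emph{order}, \emph{alternate}, and \emph{chain} templates.}
\label{fig:templates}
\end{figure}

Each constraint is recognised by a deterministic automaton with at most $h+4$ states.
The product of these automata has exponentially many states.
Hence the logarithm of the length of a shortest model is polynomial in the size of $\D$.

\paragraph{Outlines.}
A position of a trace is \emph{essential} if it holds one of the first $h+1$ occurrences of its letter, or the last occurrence.
There are at most $n(h+2)$ essential positions.
The letters at these positions, in order, form the \emph{outline} of the trace.

\begin{lemma}\label{lem:outline}
Let $J_1,\dots,J_k$ be disjoint intervals of inessential positions of a trace $w$.
Let $w'$ be obtained by replacing each $J_i$ with a word that uses only letters occurring in $J_i$.
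Then $w$ and $w'$ have the same outline and satisfy the same order constraints.
\end{lemma}
\begin{proof}
A letter that occurs in $J_i$ has its first $h+1$ occurrences to the left of $J_i$ and its last occurrence to the right, and these positions are kept.
So the new positions are inessential and the kept positions retain their status.
The outline determines the numbers $\min(|w|_a,h+1)$ and the relative order of all first and last occurrences.
These data determine every order constraint.
\end{proof}

\paragraph{Straight-line programs.}
A \emph{straight-line program} (SLP) is an acyclic context-free grammar with one rule per nonterminal, so it generates a single word.
Its size is the total length of its rules.
Whether a deterministic automaton accepts this word can be decided in polynomial time, by computing the state transformation of each nonterminal bottom-up.

\paragraph{Decision problems.}
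We study the following two problems.

\problem{Consistency}{A specification $\D$.}{Does $\D$ have a model?}

For realizability we use the assume--guarantee setting of~\cite{GeattiMR24}, in the following form.
The alphabet is split into non-empty sets $U$ and $C$, owned by the \emph{environment} and the \emph{controller}.
The players take turns forever, the environment first, each appending one of their own activities.
There are two specifications over $U\cup C$, the \emph{assumption} $\A$ and the \emph{guarantee} $\G$.
The controller wins a play if some non-empty finite prefix of it violates $\A$ or satisfies $\G$.

\problem{Realizability}{Alphabets $U$ and $C$, and specifications $\A$ and $\G$.}{Does the controller have a winning strategy?}

Consistency is reachability in the product automaton, which can be explored in polynomial space.
Realizability is a reachability game on the product automaton, so it is in \class{EXPTIME}.
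Both upper bounds are known~\cite{GiacomoV13,GeattiMR24}.

\section{Upper Bounds}
\label{sec:upper-bounds}

\subsection{Specifications without Alternate Templates}
\label{sec:no-alternate}

\noalternate*
\begin{proof}
Let $w$ be a shortest model.
Suppose that an interval of inessential positions spells $aua$ for a letter $a$ and a word $u$.
Replace it with $a$.
The order constraints still hold, by \cref{lem:outline}.
The first and last letters are unchanged and no new factor of length two appears, so the chain and \tpl{NotChainSuccession} constraints hold too.
This contradicts the choice of $w$.
Hence every interval of inessential positions has length at most $n$, and $|w|\leq n(n+1)(h+2)$.
Such a model can be guessed and checked.
\end{proof}

\subsection{Specifications without Not Chain Succession}
\label{sec:no-notchain}

\nonotchain*

Exponentially long models cannot be avoided in Declare~\cite{FiondaG20}, and this remains so in the present fragment.

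\begin{example}
Take activities $a_0,\dots,a_k$, together with $b_i,c_i$ for $1\leq i\leq k$.
Impose $\tpl{Existence}(a_0)$ and, for each $i$ and each $x\in\{b_i,c_i\}$, the constraints $\tpl{ChainPrecedence}(a_i,x)$ and $\tpl{AltPrecedence}(x,a_{i-1})$.
Every model $w$ has $|w|_{a_i}\geq |w|_{b_i}+|w|_{c_i}\geq 2|w|_{a_{i-1}}$, so $|w|\geq 2^k$.
The SLP with rules $W_k\to a_k$ and $W_{i-1}\to W_i\,b_i\,W_i\,c_i\,a_{i-1}$ generates a model from $W_0$.
\end{example}

Fix a consistent specification $\D$ without \tpl{NotChainSuccession}, and a shortest model $w$.
We split each \tpl{AltSuccession} and \tpl{ChainSuccession} constraint into its two halves.
The proof has three steps.
First, we mark polynomially many positions of $w$, between which the model behaves regularly.
Second, in each unmarked stretch we construct compressible words that lead from any suitable point to any other.
Third, we substitute these words into $w$.
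The three claims below are proved in \cref{app:upper}.

\subsubsection*{Dependencies}

The \emph{dependency graph} has vertex set $\Sigma$.
It has an edge $(c,p)$ whenever $\D$ contains one of
\[
\tpl{AltResponse}(c,p),\quad \tpl{AltPrecedence}(p,c),\quad \tpl{ChainResponse}(c,p),\quad \tpl{ChainPrecedence}(p,c).
\]
A word is \emph{separated} if, for every edge $(c,p)$, there is a $p$ between any two occurrences of $c$.
Every model is separated.
Conversely, a separated trace satisfies an alternate constraint as soon as it satisfies the corresponding \tpl{Response} or \tpl{Precedence} constraint.
We add these implied order constraints to $\D$.
A trace is then a model if and only if it is separated and satisfies the order and chain constraints.

For an edge $(c,p)$ and a factor $u$ of $w$, separation gives $|u|_p\geq |u|_c-1$.
Following a simple path, we get
\begin{equation}\label{eq:count}
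|u|_p\;\geq\;|u|_c-(n-1)\qquad\text{whenever $p$ is reachable from $c$.}
\end{equation}
A \emph{component} is a strongly connected component of the dependency graph.
An edge is \emph{internal} if both of its ends lie in one component.
A pair $(x,y)$ is a \emph{link} if $x$ and $y$ lie in one component and $\D$ contains $\tpl{ChainResponse}(x,y)$ or $\tpl{ChainPrecedence}(x,y)$.

Separation can be checked edge by edge while reading a word.
An edge $(c,p)$ is initially \emph{idle}.
Reading $c$ makes it \emph{pending}, and reading $p$ makes it idle.
The edge \emph{blocks} the word if $c$ is read while it is pending.
A word is separated if and only if no edge blocks it.
This process is monotone: starting an edge idle instead of pending cannot make it block, and cannot make it end pending where it would have ended idle.

\subsubsection*{Phases}

We \emph{mark} the following positions of $w$:
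\begin{itemize}
\item[(M1)] all essential positions;
\item[(M2)] for each internal edge $(c,p)$, every $p$ that has an earlier $p$ with no $c$ between them;
\item[(M3)] for each link $(x,y)$, every $x$ not directly followed by $y$, and every $y$ not directly preceded by $x$.
\end{itemize}

\begin{claim}\label{clm:marks}
At most $n(h+2)+2n^3$ positions are marked.
\end{claim}

A \emph{phase} is a maximal interval of unmarked positions.
Fix one phase.
For letters that occur in it, we define two partial functions.
We set $\nxt(x)=y$ if $(x,y)$ is a link or $\D$ contains $\tpl{ChainResponse}(x,y)$.
We set $\prv(y)=x$ if $(x,y)$ is a link or $\D$ contains $\tpl{ChainPrecedence}(x,y)$.
By (M3) and the chain constraints, each occurrence of a letter $a$ in the phase is directly followed by $\nxt(a)$ and directly preceded by $\prv(a)$, whenever these are defined.
In particular the values are unique.
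Both values are reachable from $a$ in the dependency graph.

A letter is \emph{frequent} if it is reachable, by a possibly empty path, from a letter with at least $3n$ occurrences in the phase.
By~\eqref{eq:count}, every frequent letter has at least $2n+1$ occurrences in the phase.
Every other letter has fewer than $3n$.
The set of frequent letters is closed under edges, so it is a union of components and is closed under $\nxt$ and $\prv$.

\begin{claim}\label{clm:periodic}
If $\nxt$ or $\prv$ can be iterated forever from some frequent letter, then the phase has a period of length at most $n$.
\end{claim}

We call such a phase \emph{periodic} and leave it unchanged.
By repeated squaring it has an SLP of size $O(n+\log|w|)$.
From now on, assume that our phase is not periodic.

\subsubsection*{Bundles and contexts}

From a frequent letter $x$, both $x,\nxt(x),\nxt^2(x),\dots$ and $x,\prv(x),\prv^2(x),\dots$ stop after at most $n$ letters.
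The \emph{context} of $x$ is the word
\[
B(x)\;=\;\cdots\,\prv^2(x)\;\prv(x)\;x\;\nxt(x)\;\nxt^2(x)\,\cdots,
\]
extended as far as possible in both directions.
Its first letter has no $\prv$ and its last letter has no $\nxt$.

Let $K$ be a frequent component.
The links partition $K$ into disjoint paths, possibly of a single letter.
We call these paths \emph{bundles} and regard them as words.
All letters of a bundle $\beta$ have the same context, which we write $B(\beta)$.
It has the form $\alpha\beta\gamma$, where the letters of $\alpha$ and $\gamma$ are reachable from $K$ and lie outside $K$.
Indeed, a step of $\nxt$ or $\prv$ that stays in $K$ follows a link, and a sequence of steps that leaves $K$ cannot return.

A \emph{cut} is a boundary between two consecutive positions of the phase.
It is \emph{clean} if the two letters around it do not form a link.
Between any two clean cuts, the letters of $K$ appear in complete bundles.
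The \emph{status} of an edge at a cut, idle or pending, is its status after reading $w$ up to that cut.

Each frequent letter has an occurrence with at least $n$ positions of the phase on either side, and that occurrence is surrounded by its context.
So for each bundle $\beta$ we can fix a \emph{reference occurrence} of $B(\beta)$ in the phase, delimited by cuts $\ell(\beta)$ and $r(\beta)$.
Both cuts are clean, because the context starts with a letter without $\prv$ and ends with a letter without $\nxt$.

The next claim says that one component, taken alone, can be driven from any clean cut to any other, even an earlier one.

\begin{claim}\label{clm:schedule}
Let $K$ be a frequent component and let $t,t'$ be clean cuts.
There is a sequence $\beta_1,\dots,\beta_s$ of bundles of $K$, with $s\leq 2n^2$ and containing every bundle of $K$, with the following property.
If an internal edge of $K$ starts with its status at $t$, then it does not block $\beta_1\cdots\beta_s$, and it ends with its status at $t'$.
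\end{claim}

\subsubsection*{Connecting two cuts}

List the frequent components as $K_1,\dots,K_q$, so that no edge leads from a component to an earlier one.
For clean cuts $t,t'$ we define words $X_i(t,t')$ by downward induction on $i$.
The word $X_{q+1}(t,t')$ is empty.
For $i\leq q$, apply \cref{clm:schedule} to $K_i,t,t'$ and put
\begin{multline}\label{eq:rule}
X_i(t,t')\;=\;X_{i+1}\bigl(t,\ell(\beta_1)\bigr)\;B(\beta_1)\;X_{i+1}\bigl(r(\beta_1),\ell(\beta_2)\bigr)\;B(\beta_2)\;\cdots\\
\cdots\;B(\beta_s)\;X_{i+1}\bigl(r(\beta_s),t'\bigr).
\end{multline}
Thus $X_i(t,t')$ is a concatenation of contexts, and its letters lie in $K_i\cup\dots\cup K_q$.
Let $I_i$ be the set of internal edges of $K_i,\dots,K_q$.
Let $E_i$ be the set of non-internal edges that end in $K_i\cup\dots\cup K_q$.
Every edge that leaves a letter of $X_i(t,t')$ belongs to $I_i\cup E_i$.

\begin{lemma}\label{lem:connect}
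Suppose that $X_i(t,t')$ is read from a situation in which every pending edge of $I_i$ is also pending at $t$.
Then no edge blocks the word.
Afterwards, every pending edge of $I_i$ is also pending at $t'$, and every edge of $E_i$ is idle.
\end{lemma}
\begin{proof}
We use downward induction on $i$; the case $i=q+1$ is trivial.

An internal edge of $K_i$ is affected only by letters of $K_i$, and the projection of~\eqref{eq:rule} to $K_i$ is $\beta_1\cdots\beta_s$.
By \cref{clm:schedule} and monotonicity, such an edge does not block, and it ends pending only if it is pending at $t'$.

Any other edge that could block belongs to $I_{i+1}\cup E_{i+1}$.
We follow these edges through~\eqref{eq:rule} from left to right.
The induction hypothesis applies to the first factor.
Suppose it applies to the factor just before $B(\beta_j)$.
After that factor, every pending edge of $I_{i+1}\cup E_{i+1}$ is also pending at $\ell(\beta_j)$.
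In the model $w$, the word $B(\beta_j)$ leads from $\ell(\beta_j)$ to $r(\beta_j)$ without being blocked.
By monotonicity none of these edges blocks it here, and each ends pending only if it is pending at $r(\beta_j)$.
So the induction hypothesis applies to the next factor as well.
Applied to the last factor, it gives the conclusion for $I_{i+1}$ and $E_{i+1}$.

It remains to consider a non-internal edge $(c,p)$ with $p\in K_i$.
Then $c\notin K_i\cup\dots\cup K_q$, so $c$ does not occur in $X_i(t,t')$.
The letter $p$ does occur, because every bundle of $K_i$ is used.
Hence the edge ends idle.
\end{proof}

\subsubsection*{Completing the proof}

\begin{proof}[Proof of \cref{thm:no-notchain}]
Consider a phase that is not periodic.
Fewer than $3n^2$ of its positions hold letters that are not frequent.
They split the phase into at most $3n^2$ \emph{gaps}, which are maximal intervals of frequent letters.
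Gaps of length at most $2n$ are kept.
A longer gap begins with the sequence $x,\nxt(x),\dots$ of its first letter; let $t$ be the cut after this sequence.
It ends with the sequence $\dots,\prv(y),y$ of its last letter; let $t'$ be the cut before this sequence.
Both cuts are clean, and $t$ lies to the left of $t'$.
We replace the factor between $t$ and $t'$ with $X_1(t,t')$.
Let $w'$ be the result of doing this in all long gaps of all non-periodic phases.
We check that $w'$ is a model.

\emph{Order constraints.}
A phase contains no essential position, and the inserted letters all occur in the phase.
So \cref{lem:outline} applies.

\emph{Chain constraints.}
A context is a factor of $w$ that starts with a letter without $\prv$ and ends with a letter without $\nxt$.
Hence all chain constraints triggered by its letters are met inside it.
The letter before $t$ has no $\nxt$, and the letter after $t'$ has no $\prv$.
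All other neighbours of kept letters are unchanged.

\emph{Separation.}
Read $w$ and $w'$ in parallel.
We maintain that, at corresponding points, every edge pending in $w'$ is pending in $w$.
Kept factors preserve this and are not blocked, by monotonicity.
Consider an inserted word $X_1(t,t')$.
By \cref{lem:connect} it is not blocked, and the invariant is preserved for all edges that end in a frequent letter.
If an edge ends in a letter that is not frequent, then it also starts in one.
Neither letter occurs in the gap or in $X_1(t,t')$, so its status changes in neither word.

Finally, we bound the size of an SLP for $w'$.
In one phase, let $T$ consist of the cuts $\ell(\beta)$ and $r(\beta)$ for all bundles, and the cuts $t,t'$ of all long gaps.
Then $|T|=O(n^2)$.
Take one nonterminal for each $X_i(t,t')$ with $t,t'\in T$.
Its rule~\eqref{eq:rule} has length $O(n^3)$ and refers only to nonterminals of the same kind.
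Only $O(n^3)$ letters of the phase are kept.
By \cref{clm:marks} there are polynomially many phases and marked positions, and periodic phases have small SLPs.
So $w'$ has an SLP of polynomial size.
An \class{NP} algorithm guesses such an SLP and checks each constraint on it.
\end{proof}

A specification is \emph{open} if some activity occurs in none of its constraints.
This is the usual way to let a process perform steps that the modeller has not described.

\begin{corollary}\label{cor:open}
Consistency of open Declare specifications, with all standard templates allowed, is in \class{NP}.
\end{corollary}
\begin{proof}
Split \tpl{ChainSuccession} constraints as before, and remove each $\tpl{NotChainSuccession}(a,b)$.
If $\tpl{ChainResponse}(a,b)$ is present, add $\tpl{Absence}(1,a)$ in its place.
If $\tpl{ChainPrecedence}(a,b)$ is present, add $\tpl{Absence}(1,b)$.
The added constraints follow from the original ones, so every old model is a new model.

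Conversely, take a new model and insert the unconstrained activity into the middle of every forbidden factor $ab$.
No chain constraint requires such a factor, since otherwise $a$ or $b$ would be absent.
The insertions affect no other constraint, so the result is an old model.
Now apply \cref{thm:no-notchain}.
\end{proof}

\section{Lower Bounds}
\label{sec:lower-bounds}

\subsection{Consistency}
\label{sec:consistency}

The \class{NP} upper bounds above are tight.
\class{NP}-hardness of Declare is due to Fionda and Guzzo~\cite{FiondaG20}.
\Cref{app:lower} gives a short proof of the form that we need.

\begin{lemma}\label{lem:np-hard}
Consistency is \class{NP}-hard for open specifications that use only order templates.
\end{lemma}

We turn to the main lower bound.

\consistencyhard*

\subsubsection*{Proof Approach}

A \emph{rewriting system} has finitely many variables, each with its own finite set of \emph{values}; these sets are pairwise disjoint.
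A \emph{configuration} is a set containing exactly one value of each variable.
A \emph{rule} has the form $(r,s)\to(r',s')$, where $r,r'$ are values of one variable and $s,s'$ are values of another.
It applies to a configuration that contains $r$ and $s$, and replaces them with $r'$ and $s'$.

\problem{Rewriting}{A rewriting system and two configurations $I$ and $F$.}{Does some sequence of rules lead from $I$ to $F$?}

This problem is \class{PSPACE}-hard by the standard encoding of a Turing machine with polynomial space.
One variable holds the state together with the head position, and there is one variable per tape cell.
Each transition, at each head position, becomes a rule.
The machine erases its tape and returns its head before accepting, so that $F$ is unique.

We represent the presence of a value by one alternate constraint, and each rule by a short program that removes two values and inserts two.
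\tpl{NotChainSuccession} constraints make the trace follow the programs.
They cannot do so alone, because different programs share the activity that inserts or removes a given value.
Further alternate constraints therefore remember where each program has to resume.

\subsubsection*{Construction of the Specification}

\paragraph{The activities.}
For each value $r$ there are two \emph{operations}, $\Put_r$ and $\Get_r$.
A \emph{program} is a sequence of operations, and we use the following ones.
\begin{itemize}
\item The program $\Ini$ lists $\Put_r$ for all $r\in I$.
\item The program $\Fin$ lists $\Get_r$ for all $r\in F$.
\item Each rule $(r,s)\to(r',s')$ has the program $\Get_r\,\Get_s\,\Put_{r'}\,\Put_{s'}$.
\end{itemize}
A program $P=o_1\cdots o_k$ has its own \emph{labels} $P^0,\dots,P^k$, and its \emph{text} is
\[
\txt(P)\;=\;P^0\,o_1\,P^1\,o_2\,P^2\cdots o_k\,P^k .
\]
The activities are the operations and the labels.
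We write $\Start$ for the first label of $\Ini$, and $\Stop$ for the last label of $\Fin$.

\paragraph{The constraints.}
A \emph{flag} is a pair $(\Put_r,\Get_r)$ for a value $r$, or a pair $(P^{j-1},P^j)$ of consecutive labels of a program.
A word $xy$ of length two is \emph{allowed} if it is a factor of some text, or if $x$ is the last label of a program other than $\Fin$ and $y$ is the first label of a program other than $\Ini$.
For an alternate template $\mathsf{T}$, the specification $\D_{\mathsf{T}}$ consists of:
\begin{itemize}
\item $\mathsf{T}(x,y)$ for every flag $(x,y)$;
\item $\tpl{NotChainSuccession}(x,y)$ for all distinct $x,y$ such that $xy$ is not allowed;
\item $\tpl{Existence}(\Start)$ and $\tpl{Existence}(\Stop)$.
\end{itemize}
It can be constructed in polynomial time.
The \emph{encoding} of a sequence of rules $\rho_1,\dots,\rho_m$ is the trace
\[
\txt(\Ini)\;\txt(\rho_1)\cdots\txt(\rho_m)\;\txt(\Fin).
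\]

\subsubsection*{Part One: Models Encode Runs}

\begin{lemma}\label{lem:sound}
Let $w$ be a trace that begins with $\Start$ and ends with $\Stop$.
Suppose that every factor of length two is allowed, and that $w$ satisfies $\tpl{AltPrecedence}(x,y)$ for every flag $(x,y)$.
Then $w$ encodes a sequence of rules that leads from $I$ to $F$.
\end{lemma}
\begin{proof}
Say that a flag $(x,y)$ is \emph{raised} after a prefix if the last letter from $\{x,y\}$ in that prefix is $x$.
Alternate precedence says that $y$ may occur only when the flag is raised.

We first show that $w$ is a concatenation of texts.
We maintain the following invariant.
After a label $P^{j-1}$ that is not the last of its program, the only raised flag of labels is $(P^{j-1},P^j)$.
After the last label of a program, no flag of labels is raised.
This holds after $\Start$.
In the first case, the only allowed next letter is the $j$-th operation of $P$.
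That operation must be followed by a label $Q^i$ with $i\geq 1$.
The flag $(Q^{i-1},Q^i)$ has to be raised, so $Q^i=P^j$, and the invariant is restored.
In the second case, either the label is $\Stop$ and the trace ends, or the next letter is the first label of a program other than $\Ini$.
The invariant is restored again.
Hence $w$ encodes some sequence $\rho_1,\dots,\rho_m$.

Now consider the set of values $r$ whose flag $(\Put_r,\Get_r)$ is raised.
After $\txt(\Ini)$ it equals $I$.
Suppose it is a configuration just before the text of a rule $(r,s)\to(r',s')$.
That text requires $r$ and $s$ to be in the set, removes them, and inserts $r'$ and $s'$.
So the rule applies, and the set becomes the next configuration.
Finally, $\txt(\Fin)$ requires the last configuration to contain $F$, and therefore to equal $F$.
\end{proof}

\subsubsection*{Part Two: Runs Give Models}

\begin{lemma}\label{lem:complete}
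If $\rho_1,\dots,\rho_m$ leads from $I$ to $F$, then its encoding is a model of $\D_{\mathsf{T}}$ for all three alternate templates $\mathsf{T}$.
\end{lemma}
\begin{proof}
The encoding contains $\Start$ and $\Stop$, and all its factors of length two are allowed.
It suffices to show that its projection to each flag $(x,y)$ lies in $(xy)^*$.
This is clear for flags of labels.
A value is removed only when it is present, and inserted only when its variable holds no value.
No value is present at the beginning or at the end.
So the same holds for flags of values.
\end{proof}

\subsubsection*{Completing the proof}

\begin{proof}[Proof of \cref{thm:consistency}]
We show that $\D_{\mathsf{T}}$ is consistent if and only if $F$ is reachable from $I$.
One direction is \cref{lem:complete}.
For the other, let $w$ be a model of $\D_{\mathsf{T}}$.

Suppose first that $\mathsf{T}$ is \tpl{AltPrecedence} or \tpl{AltSuccession}.
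Then $w$ satisfies $\tpl{AltPrecedence}(x,y)$ for every flag.
Collapse each block of equal consecutive letters to a single letter.
This preserves alternate precedence, and afterwards every factor of length two is allowed.
No allowed factor ends with $\Start$ or begins with $\Stop$.
Both letters occur, so they are the first and the last letter, and \cref{lem:sound} applies.

Suppose now that $\mathsf{T}$ is \tpl{AltResponse}.
A trace satisfies $\tpl{AltResponse}(x,y)$ if and only if its reversal satisfies $\tpl{AltPrecedence}(y,x)$.
Reverse $w$, exchange $\Put_r$ with $\Get_r$ for all $r$, exchange the roles of $\Ini$ and $\Fin$, and renumber the labels of each program backwards.
The result is a model of $\D_{\tpl{AltPrecedence}}$ for the reversed instance.
That instance starts in $F$, ends in $I$, and has the rule $(s',r')\to(s,r)$ for each original rule $(r,s)\to(r',s')$.
By the previous case it has a run, and reversing this run gives a run from $I$ to $F$.
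\end{proof}

Together with \cref{thm:no-alternate,thm:no-notchain}, this yields the dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal{R}$ be a set of standard templates that contains \tpl{Existence}.
If $\mathcal{R}$ contains \tpl{NotChainSuccession} and an alternate template, then consistency of specifications over $\mathcal{R}$ is \class{PSPACE}-complete.
Otherwise it is in \class{NP}.
\end{corollary}

\begin{corollary}\label{cor:related}
The following problems are \class{PSPACE}-complete, even for consistent specifications:
whether a given activity occurs in no model,
whether a given constraint follows from the others,
and whether two specifications have the same models.
\end{corollary}
\begin{proof}
Each problem is decided by a search in a product automaton.
For hardness, let $\D^-$ be $\D_{\tpl{AltPrecedence}}$ without $\tpl{Existence}(\Stop)$, and let $\D^+$ be $\D^-$ with $\tpl{Absence}(1,\Stop)$ added.
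The one-letter trace $\Start$ is a model of both.
The following are equivalent: $F$ is not reachable from $I$; the activity $\Stop$ occurs in no model of $\D^-$; the added constraint of $\D^+$ follows from the others; $\D^-$ and $\D^+$ have the same models.
\end{proof}

\subsection{Realizability}
\label{sec:realizability}

We reduce from a game on rewriting systems.
Each rule now carries a \emph{colour}, $0$ or $1$, and the same replacement may appear with both colours.
Starting from $I$, in each round an opponent names a colour and the player applies a rule of that colour.
The player wins when $F$ is reached, and loses if stuck before then or if $F$ is never reached.

Deciding the winner is \class{EXPTIME}-hard, because alternating polynomial space equals exponential time~\cite{ChandraKS81}.
Take an alternating machine whose universal states have exactly two transitions on every symbol, and encode it as in \cref{sec:consistency}.
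The two transitions of a universal state get different colours.
Every other transition is included with both colours, and rejecting states have no transitions.

\realizabilityhard*
\begin{proof}
The controller owns the operations and labels of \cref{sec:consistency}.
The environment owns a letter $\mathit{go}$, the colours $0$ and $1$, and an \emph{echo} $\hat c$ of each controller activity $c$.
If $c$ is the last label of a program other than $\Fin$, the \emph{proper replies} to $c$ are $0$ and $1$.
For every other $c$, the only proper reply is $\hat c$.

The assumption $\A$ contains $\tpl{Init}(\mathit{go})$, and $\tpl{NotChainSuccession}(c,u)$ for each $c\in C$ and each $u\in U$ that is not a proper reply to $c$.
The guarantee $\G$ contains $\tpl{Existence}(\Stop)$, the constraint $\tpl{AltPrecedence}(x,y)$ for each flag, and $\tpl{NotChainSuccession}(u,d)$ for the following $u\in U$ and $d\in C$:
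\begin{itemize}
\item $u=\mathit{go}$ and $d\neq\Start$;
\item $u=\hat c$, where $cd$ is not allowed;
\item $u$ is a colour, and $d$ is neither the first label of $\Fin$ nor the first label of a rule of colour $u$.
\end{itemize}

Call a play \emph{proper} if the environment starts with $\mathit{go}$ and always replies properly.
The controller wins every other play, and no prefix of a proper play violates $\A$.
So the controller wins the game if and only if it can ensure that every proper play has a prefix satisfying $\G$.

Consider such a prefix, and project it to $C$.
The projection begins with $\Start$, all its factors of length two are allowed, and it satisfies alternate precedence for all flags.
It contains $\Stop$, which must be its last letter.
By \cref{lem:sound}, it encodes a run from $I$ to $F$.
Each rule of this run has the colour that the environment played just before the rule's text.

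Suppose the controller has a winning strategy.
The player simulates it in a proper play, supplying the colours named by the opponent.
This play has a prefix satisfying $\G$.
By the previous paragraph, the rules that the controller spells out are legal moves and lead to $F$.
So the player wins.

Conversely, suppose the player has a winning strategy.
The controller spells out $\txt(\Ini)$.
After each colour it spells out $\txt(\Fin)$ if the current configuration is $F$, and otherwise the text of the rule chosen by the player.
In a proper play, $F$ is eventually reached.
By \cref{lem:complete} and the choice of colours, the prefix ending in $\Stop$ satisfies $\G$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AniBDDHL21}
J.~Ani, J.~Bosboom, E.~D. Demaine, Y.~Diomidov, D.~Hendrickson, and J.~Lynch.
\newblock Walking through doors is hard, even without staircases: Proving {PSPACE}-hardness via planar assemblies of door gadgets.
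\newblock In {\em Fun with Algorithms (FUN 2021)}. arXiv:2006.01256.

\bibitem{BarbaroVMC25}
L.~Barbaro, G.~Varricchione, M.~Montali, and C.~Di~Ciccio.
\newblock From sound workflow nets to $\mathrm{LTL}_f$ declarative specifications by casting three spells.
\newblock arXiv:2504.05114, 2025.

\bibitem{ChandraKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
\newblock Alternation.
\newblock {\em J. ACM}, 28(1):114--133, 1981.

\bibitem{CommonerHEP71}
F.~Commoner, A.~W. Holt, S.~Even, and A.~Pnueli.
\newblock Marked directed graphs.
\newblock {\em J. Comput. Syst. Sci.}, 5(5):511--523, 1971.

\bibitem{GiacomoV13}
G.~De~Giacomo and M.~Y. Vardi.
\newblock Linear temporal logic and linear dynamic logic on finite traces.
\newblock In {\em IJCAI}, 2013.

\bibitem{GiacomoV15}
G.~De~Giacomo and M.~Y. Vardi.
\newblock Synthesis for {LTL} and {LDL} on finite traces.
\newblock In {\em IJCAI}, 2015.

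\bibitem{CiccioMMM17}
C.~Di~Ciccio, F.~M. Maggi, M.~Montali, and J.~Mendling.
\newblock Resolving inconsistencies and redundancies in declarative process models.
\newblock {\em Inf. Syst.}, 64:425--446, 2017.

\bibitem{CiccioM22}
C.~Di~Ciccio and M.~Montali.
\newblock Declarative process specifications: Reasoning, discovery, monitoring.
\newblock In {\em Process Mining Handbook}. Springer, 2022.

\bibitem{FiondaG18}
V.~Fionda and G.~Greco.
\newblock {LTL} on finite and process traces: Complexity results and a practical reasoner.
\newblock {\em J. Artif. Intell. Res.}, 63:557--623, 2018.

\bibitem{FiondaG20}
V.~Fionda and A.~Guzzo.
\newblock Control-flow modeling with {Declare}: Behavioral properties, computational complexity, and tools.
\newblock {\em IEEE Trans. Knowl. Data Eng.}, 32(5):898--911, 2020.

\bibitem{FleischerK18}
L.~Fleischer and M.~Kufleitner.
\newblock The intersection problem for finite monoids.
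\newblock In {\em STACS}, 2018.

\bibitem{GeattiMR24}
L.~Geatti, M.~Montali, and A.~Rivkin.
\newblock Foundations of reactive synthesis for declarative process specifications.
\newblock In {\em AAAI}, 2024. doi:10.1609/aaai.v38i16.29690. See also arXiv:2212.10875.

\bibitem{Kozen77}
D.~Kozen.
\newblock Lower bounds for natural proof systems.
\newblock In {\em FOCS}, 1977.

\bibitem{PesicA06}
M.~Pesic and W.~M.~P. van~der Aalst.
\newblock A declarative approach for flexible business processes management.
\newblock In {\em Business Process Management Workshops}, 2006.

\end{thebibliography}

\appendix

\section{Missing proofs of \cref{sec:no-notchain}}
\label{app:upper}

\begin{proof}[Proof of \cref{clm:marks}]
Rule (M1) marks at most $n(h+2)$ positions.

For (M2), fix an internal edge $(c,p)$ such that $p$ occurs.
There are $|w|_p-1$ stretches between consecutive occurrences of $p$.
By separation, each contains at most one $c$.
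Likewise, at most one $c$ precedes the first $p$, and at most one follows the last $p$.
So at least $|w|_c-2$ stretches contain a $c$, and at most $|w|_p-|w|_c+1$ contain none.
Since $c$ is reachable from $p$, inequality~\eqref{eq:count} bounds this number by $n$.

For (M3), fix a link $(x,y)$.
If $\D$ contains $\tpl{ChainResponse}(x,y)$, then every $x$ is directly followed by $y$, and exactly $|w|_y-|w|_x$ occurrences of $y$ are not directly preceded by $x$.
This is at most $n-1$ by~\eqref{eq:count}, since $x$ is reachable from $y$.
The case of $\tpl{ChainPrecedence}(x,y)$ is symmetric.

There are at most $n^2$ internal edges and at most $n^2$ links, which gives the bound.
\end{proof}

\begin{proof}[Proof of \cref{clm:periodic}]
Suppose that $\nxt$ can be iterated forever; the case of $\prv$ is symmetric.
Then there is a cycle $y_0,\dots,y_{k-1}$ of frequent letters with $k\leq n$ and $\nxt(y_i)=y_{i+1}$, where indices are taken modulo $k$.
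These letters are mutually reachable, so they lie in one component and each $(y_i,y_{i+1})$ is a link.
Hence also $\prv(y_{i+1})=y_i$.
Take an occurrence of $y_0$ in the phase.
Moving right from it, $\nxt$ determines every letter up to the end of the phase.
Moving left, $\prv$ determines every letter back to its beginning.
So the phase is a factor of a power of $y_0\cdots y_{k-1}$.
\end{proof}

\begin{proof}[Proof of \cref{clm:schedule}]
Let $o$ be the leftmost clean cut of the phase.
For a clean cut $v$ and a bundle $\beta$ of $K$, let $N_v(\beta)$ be the number of occurrences of $\beta$ between $o$ and $v$.
Every bundle occurs to the right of $o$, because its reference occurrence does.
Let $\pi$ be the concatenation of the bundles of $K$ in the order of their first occurrences after $o$.

Fix an internal edge $e=(c,p)$ of $K$, with $c$ in the bundle $\beta$ and $p$ in the bundle $\beta'$; possibly $\beta=\beta'$.
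The letters $c$ and $p$ alternate within the phase: two consecutive $c$'s are excluded by separation, and two consecutive $p$'s by (M2).
Let $z$ be the projection of the infinite word $\pi\pi\pi\cdots$ to $\{c,p\}$.
It also alternates, and it begins with the first letter from $\{c,p\}$ after $o$.
So the projection of the phase from $o$ onwards is a prefix of $z$.
At a clean cut $v$, the part read so far has $N_v(\beta)$ letters $c$ and $N_v(\beta')$ letters $p$.
In particular,
\begin{equation}\label{eq:adjacent}
|N_v(\beta)-N_v(\beta')|\leq 1 .
\end{equation}

Next we determine the status of $e$ at $o$.
If $z$ begins with $c$, then $e$ is idle at $o$, since it does not block $w$.
If $z$ begins with $p$, then this occurrence of $p$ is unmarked.
By (M1) it is not the first $p$ in $w$, and by (M2) there is a $c$ since the previous $p$.
So $e$ is pending at $o$.
It follows that, after any prefix of $z$, the edge is pending exactly when the next letter of $z$ is $p$.
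Thus the status depends only on the parity of the length of the prefix, and $e$ blocks no factor of $z$ that is read from the matching status.

Choose the integer $M$, possibly negative, for which
\[
f(\gamma)\;=\;N_{t'}(\gamma)+M-N_t(\gamma)
\]
has minimum $1$ over the bundles $\gamma$ of $K$.
The internal edges connect all bundles of $K$, so~\eqref{eq:adjacent} gives $f(\gamma)\leq 1+2(n-1)$ for every $\gamma$.
From $\pi\pi\pi\cdots$, keep the $j$-th copy of each bundle $\gamma$ exactly when
\[
N_t(\gamma)\;<\;j\;\leq\;N_{t'}(\gamma)+M .
\]
Let $\beta_1,\dots,\beta_s$ be the kept copies, in order.
Every bundle appears, and $s\leq 2n^2$.

Return to the edge $e$.
The first $N_t(\beta)$ letters $c$ and the first $N_t(\beta')$ letters $p$ of $z$ form a prefix $z_1$ of $z$.
The first $N_{t'}(\beta)+M$ letters $c$ and the first $N_{t'}(\beta')+M$ letters $p$ form a prefix $z_2$.
Indeed, both counts are positive, and their difference is the same as at the cut $t'$.
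The projection of $\beta_1\cdots\beta_s$ to $\{c,p\}$ is what remains of $z_2$ after deleting $z_1$.
The status of $e$ after $z_1$ is its status at $t$.
Since $|z_2|$ has the same parity as $N_{t'}(\beta)+N_{t'}(\beta')$, the status after $z_2$ is its status at $t'$.
So $e$ does not block $\beta_1\cdots\beta_s$ and ends with the required status.
\end{proof}

\section{Missing proofs of \cref{sec:consistency}}
\label{app:lower}

\begin{proof}[Proof of \cref{lem:np-hard}]
We reduce from satisfiability of formulas in conjunctive normal form with three literals per clause.
For each literal $\lambda$ take an activity $f_\lambda$, read as ``$\lambda$ is false''.
For each variable $x$ impose $\tpl{Choice}(f_x,f_{\neg x})$.
For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$ take fresh activities $c_1,c_2,c_3$.
Impose $\tpl{RespondedExistence}(f_{\lambda_i},c_i)$ for each $i$, together with
\[
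\tpl{NotSuccession}(c_1,c_2),\qquad \tpl{NotSuccession}(c_2,c_3),\qquad \tpl{NotSuccession}(c_3,c_1).
\]
Add one unconstrained activity.
The three displayed constraints cannot hold if $c_1,c_2,c_3$ all occur, while any two of these activities can be ordered so as to satisfy them.

Given a satisfying assignment, list $f_\lambda$ for each false literal $\lambda$.
Then, for each clause, list in a suitable order the at most two activities $c_i$ whose literals are false.
This trace is a model.

Conversely, given a model, choose for each variable one of its literals $\lambda$ such that $f_\lambda$ occurs, and make $\lambda$ false.
In each clause some $c_i$ is absent, so $f_{\lambda_i}$ is absent and $\lambda_i$ is true.
\end{proof}

\end{document}
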